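\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\OM}{\overline{\mathcal M}}
\newcommand{\MK}[2]{\overline{\mathcal M}_{0,0}(\mathbb P^{#1},#2)}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\BD}{\mathbf B(D)}
\newcommand{\Da}{\Delta_{1,3}}
\newcommand{\Db}{\Delta_{2,2}}
\newcommand{\Dd}{D_{deg}}
\newcommand{\Dw}{\Delta_{wt}}

\title{Five pencils and the effective divisors on the space of quartic stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Coskun on the effective cones
and divisorial stable base loci of the spaces $\MK r4$, and of the divisor class
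formulae on which it rests. One pencil of twisted cubics on a quadric cone
replaces the interpolation problems and the computer calculation in their
argument. The proof also determines the cone of moving divisors on $\MK44$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mori's program for the Kontsevich space $\MK rd$ begins with two questions:

\emph{Which divisor classes are effective, and what are their stable base loci?}

Coskun, Harris and Starr found the effective cone for $r\geq d$ in \cite{CHS1} and
studied the nef cone in \cite{CHS2}. Chen \cite{C} carried out the program for
$d=r=3$. Chen and Coskun \cite{CC} computed a list of divisor classes and used it
to find the remaining effective cones in degree four. Recently Massarenti \cite{M}
showed that every $\MK r4$ is a Mori dream space. Our purpose is to reprove
Theorems 1.1 and 1.2 of \cite{CC}. The chief simplification concerns the second,
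whose proof there requires a computer. Numbers and formulae quoted from \cite{CC}
refer to its arXiv version.

The ground field is $\mathbb C$, and $d,r\geq2$. Recall from \cite{FP} that $\MK rd$
is a smooth irreducible stack with normal crossing boundary and projective coarse
space. Divisors have rational coefficients and are taken on the stack. Write $H$ for
the divisor of maps incident to a given linear space of codimension two, and
$\Delta_{k,d-k}$ for the boundary component where the degree splits as $k+(d-k)$.
These classes span the rational Picard group \cite{P1}. Put
$$\Delta=\sum_{k=1}^{[d/2]}\Delta_{k,d-k},\qquad
\Dw=\sum_{k=1}^{[d/2]}\frac{k(d-k)}{d}\Delta_{k,d-k}.$$

We keep the notation of \cite{CC} for the other divisors. Each is the closure of a
locus of maps with smooth domain. Tangency to a given hyperplane defines $T$. For
$r=d$, failure to span $\PP^d$ defines $\Dd$. For $r=2$, a node on a given line, a
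tacnode and a triple point define $NL$, $TN$ and $TR$. For $r=3$, failure to be an
embedding defines $NI$. Pull-back by linear projection carries these divisors to
larger $r$, and it preserves $H$ and $\Delta_{k,d-k}$.

Let $\pi:\mathscr C\to\MK rd$ and $\eta:\mathscr C\to\PP^r$ be the universal curve
and map. Set $\mathscr L=\eta^*\OO(1)$, $L=c_1(\mathscr L)$ and
$\omega=c_1(\omega_\pi)$, and define
$$A=\pi_*(L^2),\quad B=\pi_*(L\,\omega),\quad C=\pi_*(\omega^2),\quad
D_m=c_1(\pi_*\mathscr L^m).$$

\begin{theorem}\label{classes}
On $\MK rd$ we have $A=H$, $B=T-H$, $C=-\Delta$ and
\begin{align*}
T&=\tfrac{d-1}{d}H+\Dw,\\
D_m&=\tfrac{m(m+1)}2H-\tfrac m2T,\\
\Dd&=\tfrac{d+1}{2d}H-\tfrac12\Dw,\\
K_{\MK rd}&=-\tfrac{(d+1)(r+1)}{2d}H+\tfrac{r+1}2\Dw-2\Delta.
\end{align*}
For $d\geq3$, the divisors defined by singularities have classes
\begin{align*}
NL&=\tfrac{(d-1)(2d-1)}{2d}H-\tfrac12\Dw,\\
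TN&=\tfrac{3(d-1)(d-3)}{d}H+(d-9)\Dw+4\Delta,\\
TR&=\tfrac{(d-1)(d-2)(d-3)}{2d}H-\tfrac{d-6}2\Dw-\Delta,\\
NI&=\tfrac{(d-1)(d-2)}{d}H-2\Dw+\Delta.
\end{align*}
\end{theorem}

This is \cite[Theorem 1.1]{CC} with two corrections. There $D_m$ is printed as
$(\frac{m^2}{12}+m)H-mT$, which contradicts $D_1=\Dd$. Also, the coefficient of $\Dw$
in $NI$ is printed as $-d/2$. This is right for $d=4$, but it contradicts the
equality $NI=\Dd$ for $d=3$.

Now take $d=4$. Denote the effective cone of $\MK r4$ by $\Eff_{4,r}$, the stable
base locus of $D$ by $\BD$, and the closed cone spanned by some classes by angle
brackets. A divisor is \emph{moving} if its stable base locus has codimension at
least two. Set
$$P=H+\Da+4\Db,\qquad R=H+\Da .$$

\begin{theorem}\label{main}\

(i) $\Eff_{4,3}=\langle NI,\Da,\Db\rangle$ and
$\Eff_{4,2}=\langle TR,TN,\Da,\Db\rangle$.

(ii) For an effective divisor $D$ on $\MK44$,
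\begin{align*}
\Db\subset\BD&\iff D\notin\langle \Dd,P,\Da\rangle,\\
\Dd\subset\BD&\iff D\notin\langle NI,\Da,\Db\rangle,\\
\Da\subset\BD&\iff D\notin\langle \Dd,R,\Db\rangle,
\end{align*}
and $\BD$ contains no other prime divisor. The cone of moving divisors equals
$\langle NI,R,P,TR\rangle$.
\end{theorem}

Part (i) and the first two equivalences are those of \cite[Theorem 1.2]{CC}. The
remaining assertions are sharper: \cite{CC} gives one implication for $\Da$, on a
smaller region, and an upper bound for the moving cone. Remark~\ref{compare} matches
the two statements.

The proof in \cite{CC} uses six curves. Four are classical pencils, and we keep
them. The other two come from linear systems on $\PP^1\times\PP^1$ with nine and
twelve general double points. One must show that these points impose independent
conditions, and then that the resulting curves are moving, which is done by
Crissman's Macaulay~2 program. We replace both curves by a fifth pencil, which only
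has to cover $\Da$. This is automatic, because $\Da\subset\MK44$ has a dense
$PGL_5$-orbit. Testing divisors on curves that cover the boundary is a familiar
method, cf.\ \cite{HT}; our contribution is the choice of curve.

Section 2 proves Theorem~\ref{classes}. Section 3 proves Theorem~\ref{main}. It
takes from Section 2 only the classes of $\Dd$, $NI$, $TN$ and $TR$ for $d=4$, and
can be read first. No result of \cite{CC}, \cite{CHS1} or \cite{CHS2} is assumed.

\section{Divisor classes}

The classes of $T$, $K$ and $\Dd$ were first computed in \cite{P1}, \cite{P2} and
\cite{CHS1}. Those of $NL$, $TN$ and $TR$ are due to Diaz and Harris \cite{DH},
whose method of reducing to $A,B,C$ we follow; see also \cite{KQR} and \cite{Ran}.
We derive all of them here. The class of $NI$ comes out of the same calculation,
with no test curves.

Write $\OM$ for the moduli stack. We delete closed subsets of codimension at least
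two from $\OM$ whenever convenient. In particular, each fiber of $\pi$ has at most
one node. The total space $\mathscr C$ is smooth.

One observation is used twice. Let $Y\subset\mathscr C$ be a reduced divisor, finite
over $\OM$ and disjoint from the nodes of the fibers. If $g$ is a local equation of
$Y$ and $x$ is a fiber coordinate, then $\partial g/\partial x$ defines a section of
$(\OO(Y)\otimes\omega_\pi)|_Y$. Hence
\begin{equation}\label{ram}
[\,g=\partial g/\partial x=0\,]=Y(Y+\omega).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{classes}, first part]
The preimage under $\eta$ of a codimension two linear space maps birationally onto
$H$, so $A=H$. The preimage of a hyperplane is simply branched along $T$, so
\eqref{ram} gives $T=A+B$.

For $m\geq0$ we have $R^1\pi_*\mathscr L^m=0$, and Grothendieck--Riemann--Roch reads
$$D_m=\tfrac12(m^2A-mB)+\tfrac1{12}(C+\Delta).$$
Since $D_0=0$, we get $C=-\Delta$ and then the formula for $D_m$.

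For $k<d/2$, let $Y_k\subset\mathscr C$ be the union of the degree $k$ components of
the fibers over $\Delta_{k,d-k}$. The classes $2L+d\omega$ and $\sum(d-2k)Y_k$ have
the same degree on every component of every fiber. As the fibers have genus zero,
the two classes differ by a pull-back. Multiply by $2L+d\omega$, which has degree
zero on fibers, and push forward:
$$4A+4dB+d^2C=-\sum_k(d-2k)^2\Delta_{k,d-k}.$$
Thus
\begin{equation}\label{ABC}
A=H,\qquad B=\Dw-\tfrac1dH,\qquad C=-\Delta .
\end{equation}
This gives the class of $T$, and $D_1=\frac{d+1}{2d}H-\frac12\Dw$.

For $r=d$, the determinant of $\OO^{d+1}\to\pi_*\mathscr L$ vanishes on $\Dd$. It does
so simply, because the $d+1$ sections can be varied freely on a fixed domain. So
$\Dd=D_1$.

Finally, the tangent space at a map $\mu:X\to\PP^r$ sits in the exact sequence
$$0\to\operatorname{Hom}(\Omega_X,\OO_X)\to H^0(\mu^*T_{\PP^r})\to T_\mu\OM\to
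\operatorname{Ext}^1(\Omega_X,\OO_X)\to0 .$$
The Euler sequence and Serre duality give
$K=-(r+1)D_1+c_1\pi_!(\Omega_\pi\otimes\omega_\pi)$. The sheaf
$\Omega_\pi\otimes\omega_\pi$ is the kernel of the restriction of $\omega_\pi^2$ to
the locus of nodes. By Grothendieck--Riemann--Roch, the last term is therefore
$c_1\pi_!(\omega_\pi^2)-\Delta=C-\Delta=-2\Delta$.
\end{proof}

Now let $r=2$ and $d\geq3$. We use the following standard dimension count
\cite[\S1]{DH}; see \cite{KLSW} for a treatment by stable maps.

\smallskip
\emph{Outside codimension two, an integral rational plane curve of degree $d$ has only
nodes, apart from at most one ordinary cusp, tacnode or triple point.}
\smallskip

The $e$-fold covers, $e\geq 2$, have codimension $(e-1)(3d/e-2)\geq2$. A general
boundary map is birational onto a union of two general rational curves, which is
nodal. So we may assume that all maps are birational onto their images, and that the
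images are nodal away from $TN$, $TR$ and the cuspidal divisor $CU$.

\begin{proof}[Proof of Theorem~\ref{classes}, second part]
Let $N\subset\mathscr C$ be the closure of the set of points $p$ such that
$\eta(p)=\eta(q)$ for some $q\neq p$ in the same fiber. Its normalization
$\widetilde N$ parameterizes the ordered pairs $(p,q)$ and their limits. The map
$(\eta,\pi)$ normalizes a hypersurface in $\PP^2\times\OM$, whose class pulls back to
$dL+\pi^*H$, and $N$ is the conductor. By adjunction,
\begin{equation}\label{N}
N=(d-3)L+\pi^*H-\omega .
\end{equation}

The divisor $N$ avoids the nodes of the fibers and is \'etale over $\OM$, except at
cusps, tacnodes and triple points. Near these, analytic coordinates $x$ on the source
and $u,v$ on the target, depending on the parameters, put the family in the following
forms.
$$
\begin{array}{c|c|c}
&\text{branches}&\text{equation of $N$ on each branch}\\ \hline
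CU&(u,v)=(x^2,\,x^3-tx)&x^2-t\\
TN&v=0,\quad v=u^2-t&x^2-t\\
TR&u=0,\quad v=0,\quad u+v=t&x(x-t)
\end{array}
$$
Here $t$ is a function on $\OM$. It has $dt\neq0$, because forms of degree $d\geq3$
take arbitrary $1$-jets at two points and arbitrary values at three. We claim that
\begin{align}
CU+\Delta&=3A+3B+C,\label{r1}\\
2NL&=\pi_*(N\cdot L),\label{r2}\\
CU+2NI&=\pi_*(N\cdot L),\label{r3}\\
3CU+2TN&=\pi_*\big(N\cdot(3L+2\omega)\big),\label{r4}\\
CU+2TN+6TR&=\pi_*\big(N\cdot(N+\omega)\big).\label{r5}
\end{align}

For \eqref{r1}, view $d\eta$ as a section of $\eta^*T_{\PP^2}\otimes\omega_\pi$, a
bundle with $c_2=3L^2+3L\omega+\omega^2$. It vanishes simply at the cusps, where it is
$(2x,3x^2-t)\,dx$. It also vanishes simply at the nodes $xy=t$ of the fibers, where
it is $(x,-y)\,dx/x$ to first order. It has no other zeros.

For \eqref{r2}, cut $N$ by the preimage of a general line. The intersection is
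generically transverse and covers $NL$ twice.

Relation \eqref{r3} is on $\MK3d$. Up to codimension two, this is the total space of
the bundle $\pi_*\mathscr L$ over $\MK2d$, the fiber recording the fourth coordinate
$z$ of the map. On the pull-back of $\widetilde N$, the difference $z(p)-z(q)$ is a
section of $\mathscr L$. At a cusp $(p,q)=(x,-x)$, so it vanishes simply along $x=0$.
For $p\neq q$ it is a nonzero linear function of $z$. As $d\geq3$, different unordered
pairs give different hyperplanes. Hence the remaining zero divisor is reduced and
covers $NI$ twice.

For \eqref{r4}, take the section $d\eta_p\wedge d\eta_q$ on $\widetilde N$. Its class
is $3L+\omega_p+\omega_q$, and the last two terms have equal push-forwards by symmetry.
It equals $8x^3$ at a cusp and $\pm2x$ at each of the two points over a tacnode. It
has no other zeros.

For \eqref{r5}, apply \eqref{ram} to $N$. The equation $x^2-t$ contributes $1$ on
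each branch, and $x(x-t)$ contributes $2$.

By \eqref{N}, the right sides of \eqref{r2}, \eqref{r4} and \eqref{r5} are
$$(2d-3)A-B,\qquad (6d-13)A+(2d-9)B-2C,$$
$$(3d^2-12d+11)A-(d-3)B .$$
Solving in order, we find $CU=3A+3B+2C$ and
\begin{align*}
NL&=\tfrac{2d-3}2A-\tfrac12B,& TN&=(3d-11)A+(d-9)B-4C,\\
NI&=(d-3)A-2B-C,& TR&=\tfrac{d^2-6d+10}2A-\tfrac{d-6}2B+C.
\end{align*}
Substituting \eqref{ABC} finishes the proof.
\end{proof}

\section{Effective cones and base loci}

From now on $d=4$. For $r<4$ we still write $\Dd$ for the class
$$D_1=\tfrac58H-\tfrac38\Da-\tfrac12\Db .$$
In terms of $\Dd$, $P$ and $R$, Theorem~\ref{classes} says
\begin{equation}\label{basis}
8TR=8\Dd+P,\qquad 4NI=8\Dd+R,\qquad TN=2\Dd+R .
\end{equation}
We also record the relations
\begin{equation}\label{rel}
\begin{aligned}
P&=R+4\Db,&\qquad 3R&=4TR+4\Da,\\
2TR&=NI+\Db,& 5R&=8\Dd+8\Da+4\Db .
\end{aligned}
\end{equation}
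The picture shows these classes in a cross-section of $\Eff_{4,4}$. The shaded region
will be the moving cone.

\begin{center}
\begin{tikzpicture}[scale=0.8]
\coordinate (D) at (0,0); \coordinate (A) at (8,0); \coordinate (B) at (4,6);
\coordinate (P) at (4.615,4.154); \coordinate (R) at (5.455,1.636);
\coordinate (NI) at (2.857,0.857); \coordinate (TR) at (3.333,3);
\coordinate (TN) at (4.444,1.333);
\fill[gray!25] (NI)--(R)--(P)--(TR)--cycle;
\draw (D)--(A)--(B)--cycle;
\draw (P)--(D)--(R)--(B)--(NI);
\foreach \v in {D,A,B,P,R,NI,TR,TN} \fill (\v) circle (1.6pt);
\node[left] at (D) {$\Dd$}; \node[right] at (A) {$\Da$};
\node[above] at (B) {$\Db$}; \node[right] at (P) {$P$};
\node[right] at (R) {$R$}; \node[below] at (NI) {$NI$};
\node[below] at (TN) {$TN$}; \node[above left] at (TR) {$TR$};
\end{tikzpicture}
\end{center}

Say that a curve class \emph{covers} an irreducible subvariety $Z$ if an irreducible
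curve of that class passes through a general point of $Z$. Such a class is
non-negative on every effective divisor that does not contain $Z$.

We compute intersection numbers by the usual rules, cf.\ \cite[Chapter 3]{HM}. The
degree of $H$ on a family is $L^2$ on its total space. A node of a fiber at a smooth
point of the total space contributes $1$ to the boundary divisor of its type. A node
formed by gluing two sections contributes the sum of their self-intersections.

Recall also that each singular member of a general pencil in a very ample system on a
smooth surface has exactly one node. For a pencil of rational curves on a Hirzebruch
surface, the number of singular members then equals the number of base points. Indeed,
both are two less than the Picard number of the total space.

Here are the five pencils. All but $B'_{1,3}$ appear in \cite{CC}.

\smallskip
$B_{1,3}$: Attach a fixed twisted cubic to a pencil of lines at its base point $p$.
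The section over $p$ has self-intersection $-1$.

\smallskip
$B_{2,2}$: Attach a fixed conic to a general pencil of plane conics at a base point
$p$. The section over $p$ has self-intersection $-1$, and each of the three line
pairs has a node of type $(1,3)$.

\smallskip
$B'_{1,3}$: Take a quadric cone with vertex $p$ and its resolution $\mathbb F_2$. Let
$\sigma$ be the $(-2)$-curve and $F$ the ruling, so that the hyperplane class is
$\sigma+2F$. The class $\sigma+3F$ is very ample, and its smooth members are twisted
cubics through $p$. We have
$$(\sigma+3F)^2=4,\qquad(\sigma+3F)\cdot\sigma=(\sigma+3F)\cdot F=1 .$$
A general pencil in this class has four base points, none on $\sigma$. So $\sigma$ is
a section of self-intersection $-2$, contracted to $p$. Attach a fixed line through
$p$ along this section. Each of the four singular cubics consists of a ruling, which
meets $\sigma$, and a conic of class $\sigma+2F$, which does not. With the fixed line
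it forms a chain of degrees $1,1,2$, so its extra node has type $(2,2)$.

\smallskip
$B_2$: Take a general pencil of curves of type $(1,3)$ on a smooth quadric surface. It
has six base points, hence six singular members, each a line and a twisted cubic.

\smallskip
$B_1$: Apply the standard quadratic Cremona transformation to a general pencil of
conics. The three line pairs become pairs of conics. Each of the three conics through
a fundamental point becomes a cubic and a line.

\smallskip
We place the first three families in $\PP^4$ so that their general members span. The
nondegenerate unions of a line and a twisted cubic form a dense $PGL_5$-orbit in $\Da$,
and those of two smooth conics form one in $\Db$. So the translates of these families
cover $\Da$ and $\Db$, respectively. The same holds for $r=2,3$ by projection, since a
general translate of a surface in $\PP^4$ misses the center of projection.

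A general rational space quartic has type $(1,3)$ on a smooth quadric. A general
rational plane quartic is the Cremona transform of a conic, with fundamental points at
its three nodes. We obtain the following table, whose second block is computed from
the first.
$$
\begin{array}{c|ccc|ccc|l}
&H&\Da&\Db&\Dd&P&R&\text{covers}\\ \hline
B_{1,3}&1&-1&0&1&0&0&\Da\\
B'_{1,3}&2&-2&4&0&16&0&\Da\\
B_{2,2}&1&3&-1&0&0&4&\Db\\ \hline
B_2&2&6&0&-1&8&8&\MK34,\text{ and }\Dd\subset\MK44\\
B_1&1&3&3&-2&16&4&\MK24
\end{array}
$$
Up to scalars, the first three curves are the dual basis of $\Dd,P,R$. This is the
point of the proof.

\begin{proposition}\label{prime}
Let $E$ be a prime divisor on $\MK r4$, $2\leq r\leq 4$, other than $\Da$ and $\Db$.
Then $E\in\langle\Dd,P,R\rangle$. Moreover:

(a) if $r=3$, or if $r=4$ and $E\neq\Dd$, then $E\in\langle NI,R,P,TR\rangle$;

(b) if $r=2$, then $E\in\langle TN,R,P,TR\rangle$.
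\end{proposition}

\begin{proof}
Write $E=x\Dd+yP+zR$. The first three rows of the table give $x,y,z\geq0$. The last
two give $x\leq8y+\kappa z$, with $\kappa=8$ in case (a) and $\kappa=2$ in case (b).
Split $x=x'+x''$ with $0\leq x'\leq8y$ and $0\leq x''\leq\kappa z$. Then
$$x'\Dd+yP\in\langle P,\,8\Dd+P\rangle,\qquad
x''\Dd+zR\in\langle R,\,\kappa\Dd+R\rangle .$$
Now apply \eqref{basis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (i)]
The proposed generators are effective. By \eqref{rel}, each of the two proposed cones
contains $TR$, $R$ and $P$. By Proposition~\ref{prime}, it therefore contains every
prime divisor on the corresponding space.
\end{proof}

In the same way, $\langle\Dd,\Da,\Db\rangle$ contains $R$ and $P$ by \eqref{rel}, so it
equals $\Eff_{4,4}$. This recovers the quartic case of \cite{CHS1}. It follows that
$\Dd$, $\Da$ and $\Db$ are the only prime divisors that can lie in the stable base
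locus of an effective divisor on $\MK44$.

\begin{lemma}\label{moving}
The classes $NI$, $TR$, $P$ and $R$ are moving on $\MK44$.
\end{lemma}

\begin{proof}
It is enough to represent a positive multiple of each class by an effective divisor
containing none of $\Dd,\Da,\Db$. Each divisor below is the closure of a hypersurface
in the locus of smooth domains, so it has no boundary component. Each is defined by a
nontrivial condition on at most four of the five coordinates of the map. So it does
not contain $\Dd$, on which any four coordinates are general. This already settles
$NI$ and $TR$.

For $P$ we take hyperplane sections, as in \cite{CHS2}. Fix a general hyperplane
$\Lambda$, and let $J$ be the divisor of maps $\mu$ for which $\mu^*\Lambda$ is a
harmonic quadruple. Suppose maps with smooth domain approach a member of $B_{1,3}$ or
$B_{2,2}$. Let $X$ be the fixed component of that member, and contract the other
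components. The quadruples then tend to $(X\cap\Lambda)+p$ or $(X\cap\Lambda)+2p$ on
$X$. The first has general cross-ratio, and the second has cross-ratio $0$, $1$ or
$\infty$. So $J$ misses both curves. By the table, $J$ is a positive multiple of $P$.

For $R$, fix a general pencil of hyperplanes. Let $W$ be the closure of the locus of
maps for which some member of the pencil pulls back to a nonzero square. The squares
form a surface in the $\PP^4$ of binary quartics, and meeting a surface is one
condition on a line, so $W$ is a divisor. An isolated simple zero of $\mu^*\Lambda$ at
a smooth point of the domain persists under deformation of $(\mu,\Lambda)$. Hence
$\mu\notin W$ if $\mu^*\Lambda$ has such a zero for every $\Lambda$ in the pencil.

We check this for all $\mu$ in $B_{1,3}$ and $B'_{1,3}$. If $p\notin\Lambda$, the line
attached at $p$ supplies the zero. The one remaining $\Lambda$ is a general hyperplane
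through $p$. For $B_{1,3}$, it meets the fixed cubic transversally at a point other
than $p$. For $B'_{1,3}$, it cuts the cone in two general rulings. On $\mathbb F_2$,
each cubic of the pencil meets each of these rulings once, transversally. It meets
$\sigma$ only once, so one of the two points lies off $\sigma$ and supplies the zero.
Thus $W$ misses both curves. By the table, $W$ is a positive multiple of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (ii)]
Put $\Sigma=\langle NI,R,P,TR\rangle$, and let $Z$ be one of $\Db,\Dd,\Da$. We have
$Z\not\subset\BD$ exactly when $D$ is equivalent to an effective divisor without $Z$
as a component. By Proposition~\ref{prime}(a) and Lemma~\ref{moving}, this happens
exactly when $D$ lies in the cone spanned by $\Sigma$ and the other two of
$\Db,\Dd,\Da$. By \eqref{basis} and \eqref{rel}, that cone is, respectively,
$$\langle\Dd,P,\Da\rangle,\qquad\langle NI,\Da,\Db\rangle,\qquad
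\langle\Dd,R,\Db\rangle .$$
If $D$ is moving, a general member of a sufficiently divisible multiple contains none
of the three divisors, so $D\in\Sigma$ by Proposition~\ref{prime}(a). The converse
follows from Lemma~\ref{moving}.
\end{proof}

\begin{remark}\label{compare}
Let $Q=3H+3\Da-2\Db=2NI+4\Da$, as in \cite{CC}. Each of $P$, $NI$, $Q$ is interior to
the simplicial cone $\Eff_{4,4}$ and divides it into three chambers. The three unions
of two chambers in \cite[Theorem 1.2(ii)]{CC} are the complements in $\Eff_{4,4}$ of
$$\langle\Dd,P,\Da\rangle,\qquad\langle NI,\Da,\Db\rangle,\qquad
\langle\Dd,Q,\Db\rangle .$$
The walls shared with these three cones must be understood as excluded there, since
$P$, for instance, is moving. So the first two statements agree with ours.

Since $3R=Q+2\Db$, our third equivalence implies the statement in \cite{CC} about
$\Da$. Since $7R=2Q+P$, the moving cone lies in $\langle NI,Q,P,TR\rangle$, as asserted
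there. The inclusion is strict, because $B'_{1,3}\cdot Q=-8$. Thus $Q$ is not moving,
which settles the point left open in \cite[Remark 2.1]{CC}.

Finally, the two computer-checked curves of \cite{CC} have degrees $(4,0,9)$ and
$(8,0,12)$ on $(H,\Da,\Db)$. Their classes are $B_1+\frac32B'_{1,3}$ and
$B_2+3B'_{1,3}$, which explains why one pencil replaces both.
\end{remark}

\end{document}
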